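\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\ol}{\overline}
\newcommand{\ts}{\tilde\sigma}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}

\title[Fields of moduli up to tame extension]{Fields of moduli of three-point $G$-covers up to tame extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be the field of moduli of a three-point $G$-Galois cover, where $G$ has a cyclic $p$-Sylow subgroup and $p$ is odd. We show that, locally at $p$ and up to tame extension, $K$ is a Kummer extension of exponent at most $p^2$ of a $p$-power cyclotomic field, whose level is read off from the stable reduction. If $G$ is simple, then $K$ is this cyclotomic field, up to tame extension. For arbitrary $G$ and $p$, we show that all three-point covers with $v_p(|G|)\le n$ are defined over tame extensions of a single finite extension of $\Q_p$.
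\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Let $f:Y\to X=\PP^1$ be a three-point $G$-cover, that is, a connected $G$-Galois cover over $\ol\Q$ with branch points $0,1,\infty$. Its field of moduli $K$ is the fixed field of those elements of $\Gal(\ol\Q/\Q)$ that preserve the isomorphism class of $f$ with its $G$-action. Let $P$ be a $p$-Sylow subgroup of $G$, of order $p^n$. Beckmann \cite{Bec} showed that $p$ is unramified in $K$ if $n=0$. Wewers \cite{We1}, building on Raynaud \cite{Ra2}, showed that $p$ is tamely ramified if $n=1$.

Suppose that $P$ is cyclic, and put $m_G=|N_G(P)/Z_G(P)|$, a divisor of $p-1$. Obus proved that the $n$th upper ramification groups above $p$ of the Galois closure of $K/\Q$ vanish in two situations. In the first, $G$ is $p$-solvable \cite{Ob1}, which is automatic for $p=2$. In the second, $m_G=2$ and at least one branching index (at least two if $p=3$) is prime to $p$ \cite[Theorem 1.1]{Ob2}. He asked whether these hypotheses can be dropped \cite[Questions 9.1, 9.2]{Ob2}.

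We drop them, and we replace the vanishing statement by a description of the field itself. This is much finer information. A bound on the conductor leaves infinitely many possibilities for the wild part of $K$, and it does not bound the order of the wild inertia group. For noncyclic $P$, we show that the wild part of $K$ has only finitely many possibilities once $|P|$ is fixed.

\subsection{Main results}
Fix an embedding $\ol\Q\subset\ol\Q_p$. Let $T$ be the maximal tame extension of $\Q_p$, and let $T_\nu=T(\zeta_{p^\nu})$. The compositum $KT$ records the wild ramification of $K$ at the chosen prime. Let $K^{st}\supseteq KT$ be the smallest extension of $T$ over which the $G$-cover $f$ has a stable model.

\begin{theorem}\label{Tmain}
Let $p$ be odd, and let $f$ be a three-point $G$-cover, where $G$ has a cyclic $p$-Sylow subgroup of order $p^n$. Let $p^\nu$, with $0\le\nu\le n$, be the inseparable degree of the stable reduction of $f$ above the original component.
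\begin{enumerate}
\item We have $T_\nu\subseteq KT$.
\item If distinct $p$-Sylow subgroups of $G$ intersect trivially, then $KT=T_\nu$.
\item In general, each of $KT$ and $K^{st}$ has the form
$$T_\nu\bigl(\beta_1^{1/p^s},\dots,\beta_l^{1/p^s}\bigr),\qquad \beta_i\in T^\times .$$
Here $s=0$ if $\nu\le1$, $s=2$ if $\nu\ge3$ and $m_G=p-1$, and $s=1$ otherwise.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{Cmain}
In the situation of Theorem \ref{Tmain}, let $I^u$ be the upper ramification groups of the Galois closure of $K\Q_p/\Q_p$. Then
$$I^u\ \text{ is cyclic of order }\ p^{\max(0,\ \nu-\lceil u\rceil)}$$
for all $u>s+\frac1{p-1}$, and for all $u>0$ in case (2). In particular, if $n\ge1$, the $n$th upper ramification groups above $p$ of the Galois closure of $K/\Q$ vanish.
\end{corollary}

Our second theorem makes no assumption on $p$ or on the structure of $P$.

\begin{theorem}\label{Tfinite}
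Let $F/\Q_p$ be finite, and let $n\ge0$ and $r\ge3$. There is a finite extension $L/F$ with the following property. For every finite group $G$ with $v_p(|G|)\le n$, every $G$-cover of $\PP^1$ with $r$ branch points, all $F$-rational, has a stable model over a tame extension of $L$.

In particular, for three-point covers, the power of $p$ dividing the ramification indices of $p$ in $K$ is bounded in terms of $|P|$ alone.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item By a theorem of Blau \cite{Bl}, the hypothesis of Theorem \ref{Tmain} (2) holds for every simple group with a cyclic $p$-Sylow subgroup. It also holds trivially if $n=1$.
\item The radicals in Theorem \ref{Tmain} (3) cannot be omitted. In Theorem \ref{Tfinite}, the order of $P$ cannot be replaced by its exponent. See Appendix \ref{Aexamples}.
\item We do not determine the $\beta_i$, and the field $L$ is not explicit. See \S\ref{Squestions}.
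\end{enumerate}
\end{remark}

Like \cite{Ob2}, we use the auxiliary cover and the vanishing cycles formula. In \cite{Ob2} the new tails are then located by means of explicit equations, and this is where $m_G=2$ is needed. We never locate them. We view the auxiliary cover as a class $c$ with coefficients in $\mu_{p^\nu}$, and apply a maximum principle to the Swan conductor of $\sigma c-c$, for $\sigma$ in the wild inertia group.

\subsection{Section-by-section summary}
In \S\ref{Storsors} we collect facts on Swan conductors. In \S\ref{Sstable} we express the fields $KT$ and $K^{st}$ in terms of lifts of Galois automorphisms. The maximum principle is proved in \S\ref{Saux}, and Theorem \ref{Tmain} in \S\ref{Sproof}. Theorem \ref{Tfinite} is proved in \S\ref{Sfinite}, which depends only on \S\ref{Sstable}.

\subsection{Notation and conventions}
Let $k$ be the residue field of $\mathbb C_p$, and normalize $v(p)=1$. Put $\Pi=\Gal(\ol\Q_p/T)$ and $\Pi_\nu=\Gal(\ol\Q_p/T_\nu)$. The group $\Pi$ is pro-$p$, and
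\begin{equation}\label{Ewild}
|\sigma(\rho)/\rho-1|<1\qquad(\sigma\in\Pi,\ \rho\in\mathbb C_p^\times).
\end{equation}
The \emph{conductor} of an extension of local fields, or of a character, is its greatest upper jump.

We view curves as Berkovich spaces over $\mathbb C_p$. Unless we speak of branch points, ramification points or $\mathbb C_p$-points, a \emph{point} of such a curve is a point $x$ of type 2. It has a completed residue field $\HH(x)$, whose residue field $\kappa(x)$ is the function field of the \emph{residue curve}. The \emph{directions} at $x$ correspond to the closed points of the residue curve. A Galois cover is \emph{unramified at $x$} if its inertia groups above $x$ are trivial.

The Gauss point $x_0\in X$ corresponds to the original component. \emph{Inward} and \emph{outward} mean toward and away from $x_0$. Each $x\neq x_0$ is the boundary point of a closed disk, which consists of $x$ and everything outward from it. Punctured open disks count as open annuli.

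\section{Reduction of $\mu_{p^N}$-torsors}\label{Storsors}

Let $Z$ be a smooth algebraic curve over $\ol\Q_p$, and let $e\in H^1(Z,\mu_{p^N})$. Near a point $x$, the class $e$ is the Kummer class of a rational function $u$ with $|u|_x=1$. We call the class of $\ol u$ in $\kappa(x)^\times/p^N$ the \emph{reduction} of $e$ at $x$.

Identify $\mu_{p^N}$ with $\Z/p^N$. Kato's theory \cite{Ka1} attaches to $e$ a \emph{depth} $\delta_e(x)\ge0$, which vanishes exactly when $e$ is unramified at $x$. If $\delta_e(x)>0$, it also attaches a nonzero differential form $\omega_e(x)$ on the residue curve. The form is normalized by choosing a constant of valuation $\delta_e(x)$. By \eqref{Ewild}, and because $\Pi$ fixes $\mu_p$, applying an element of $\Pi$ to our choices does not change $\omega_e(x)$. Call a form \emph{nilpotent} if a power of the Cartier operator kills it. We use the following facts; see \cite[\S3, Theorem 4.3]{We3} and \cite[\S5]{OW}.

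\begin{itemize}
\item[(D1)] We have $\delta_{e+e'}\le\max(\delta_e,\delta_{e'})$. If $\delta_e=\delta_{e'}>0$ and $\omega_e+\omega_{e'}\ne0$, then $e+e'$ has the same depth, and has form $\omega_e+\omega_{e'}$. Depth and form are compatible with unramified extensions of $\HH(x)$.
\item[(D2)] The depth is continuous and piecewise linear on paths, and is eventually constant on the path to a puncture. Its slope at $x$ in the direction $w$ is $-(\ord_w\omega_e+1)$ if $\delta_e(x)>0$. If $\delta_e(x)=0$, the slope is the conductor at $w$ of the residual character.
\item[(D3)] If $\delta_e(x)>0$ and the direction $w$ is an open disk contained in $Z$, then $\ord_w\omega_e\ge0$.
\item[(D4)] If $0<\delta_e<\frac p{p-1}$, then $\omega_e$ is nilpotent. If $\delta_e\le\frac p{p-1}$, then $\delta_{pe}\le\delta_e/p$.
\end{itemize}

Choose a function $t$ with $|t|_x=1$ and $d\ol t\ne0$. Write $du/u=\phi\,dt$, and let $\lambda$ be the valuation of $\phi$ at $x$.

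\begin{lemma}\label{Ldlog}
\begin{enumerate}
\item We have $\delta_e(x)>\frac1{p-1}$ if and only if $\lambda<N$. In that case $\delta_e(x)=N-\lambda+\frac1{p-1}$, and $\omega_e(x)$ is the reduction of a constant multiple of $du/u$.
\item If $\delta_e(x)>0$ and $e$ has trivial reduction at $x$, then $\omega_e(x)$ is nilpotent.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{To (1):} Let $I$ be the inertia group at $x$. All but finitely many directions at $x$ are disks $D$ on which $t$ is a coordinate, and above which the cover consists of disks with stabilizer $I$. These disks have a coordinate $y$ for which $i(g)=v(gy-y)$ is constant for each $g\in I$. If $I\neq1$, then by definition $\delta_e(x)=\sum_{g\ne1}i(g)+\max_{g\ne1}i(g)$. Since $|t(y')-t(y)|=\prod_{g\in I}|y'-gy|$, the largest open disk around a $\mathbb C_p$-point of $D$ on which $e$ is trivial has radius $p^{-\delta_e(x)}$.

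This is also the radius of convergence in $D$ of the Taylor series of $u^{1/p^N}$. The $j$th derivative of this function is $\phi_ju^{1/p^N}$, where $\phi_0=1$ and $\phi_{j+1}=\phi_j'+p^{-N}\phi\phi_j$. If $\lambda<N$, then $v(\phi_j)=j(\lambda-N)$ on a general $D$, so the radius is $p^{-(N-\lambda+1/(p-1))}$. Otherwise $v(\phi_j)\ge0$, and the radius is at least $p^{-1/(p-1)}$.

If $\lambda<N$, the formula for the depth remains valid near $x$. Let $\eta$ be the reduction of a constant multiple of $du/u$ of norm one. The slope of $\lambda$ in the direction $w$ is $\ord_w\eta+1$. By (D2), $\eta$ and $\omega_e(x)$ have the same divisor, so they are proportional.

\emph{To (2):} By (D4), we may assume $\delta_e(x)>\frac1{p-1}$. Choose $u$ with $|u-1|_x<1$. On a thin annulus adjacent to $x$, with coordinate $t$, we have $\log u=\sum a_it^i$ with bounded $a_i$. Thus $du/u=\sum ia_it^i\,dt/t$. So the coefficient of $t^i\,dt/t$ in $\eta$ vanishes whenever $i$ is divisible by a sufficiently high power of $p$, and $\eta$ is nilpotent.
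\end{proof}

By Lemma \ref{Ldlog} (1), we have $\delta_e\le N+\frac1{p-1}$, with equality exactly when $\ol u$ is not a $p$th power. Also, for $i\ge0$,
\begin{equation}\label{Emultiple}
\delta_{p^ie}>\tfrac1{p-1}\iff\delta_e>i+\tfrac1{p-1},\quad\text{and then }\ \delta_{p^ie}=\delta_e-i,\ \ \omega_{p^ie}\in k^\times\omega_e .
\end{equation}

The next lemma takes place in characteristic $p$. Let $p\nmid m$. An element $\tau\in k^\times$ acts on $k((t^{-1/m}))$ by $\tau^*(t^{1/m})=t^{1/m}(1+\tau/t)^{1/m}$. We normalize degrees and conductors on this field so that $t$ has degree $1$.

\begin{lemma}\label{Ltranslate}
Let $\psi$ be a Galois character of $k((t^{-1/m}))$ of $p$-power order and conductor $h>1$. If $h-1$ is a $p$-adic unit, then $\tau^*\psi-\psi$ has conductor $h-1$.
\end{lemma}

\begin{proof}
Give a Witt vector $a=(a_0,\dots,a_j)$ the weight $\max_ip^{j-i}\deg a_i$, and put $\theta(a)=\sum a_i^{p^{j-i}-1}da_i$. The map $\theta$ is additive. A vector of weight at most $h'$, where $h'>0$, defines a character of conductor at most $h'$. Equality holds if and only if $t^{h'}dt/t$ occurs in $\theta(a)$, and every character of conductor $h'$ arises in this way \cite[\S3]{Ka2}.

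Represent $\psi$ by a vector $a$ of weight $h$. The components of $\tau^*a-a$ are isobaric polynomials in the $a_i$ and the $\tau^*a_i-a_i$, and each monomial involves one of the latter. So $\tau^*a-a$ has weight at most $h-1$. If $\theta(a)$ has leading term $\gamma t^{h-1}dt$, then $\theta(\tau^*a-a)=\tau^*\theta(a)-\theta(a)$ has leading term $\gamma(h-1)\tau t^{h-2}dt$.
\end{proof}

\section{Stable reduction}\label{Sstable}

In this section $p$ and $G$ are arbitrary, and $f:Y\to X=\PP^1$ is a $G$-cover over $\ol\Q_p$ whose branch locus $S$ has at least three points.

\subsection{Vertices and pieces}\label{Spieces}
A \emph{vertex set} of a connected analytic curve is a nonempty finite set of points whose complement is a disjoint union of open disks and finitely many open annuli. We call these the \emph{pieces}. The \emph{star} of a vertex is its union with the adjacent pieces.

The stable model of $Y$, marked by the ramification points, gives a $G$-stable vertex set of $Y\setminus f^{-1}(S)$. Its image in any quotient of $Y\setminus f^{-1}(S)$ by a subgroup of $G$ is a vertex set. We call its image in $X$ the set of \emph{vertices of $f$}. Inertia groups of points, and stabilizers of disks, are $p$-groups. The stabilizer of an annulus is an extension of a cyclic prime-to-$p$ group by the inertia group along its skeleton. This inertia group contains those of the adjacent vertices. See \cite[\S6.3]{Ra1}.

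Suppose that a Galois cover is unramified at $x$. By purity, it is trivial over each open disk adjacent to $x$ that contains no branch point. By Abhyankar's lemma, its monodromy over an adjacent open disk with one branch point is prime to $p$.

\subsection{Inert lifts}\label{Sinert}
A \emph{lift} of $\sigma\in\Pi$ to a curve is a $\sigma$-semilinear automorphism. A lift to a cover is always required to lie over the given action on the base. A lift is \emph{inert at $x$} if it fixes $x$ and acts trivially on $\kappa(x)$. It is \emph{inert above $x$} if it is inert at all points of the fiber.

On $X$, each $\sigma\in\Pi$ is inert at $x_0$. If $\sigma$ fixes a point $x\ne x_0$, then by \eqref{Ewild} it acts on the residue line by a translation $t\mapsto t+\tau$, where $t=\infty$ is the inward direction. So $\sigma$ is inert at $x$ as soon as it fixes something outward from $x$.

\begin{lemma}\label{Llift}
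Let $V$ be a curve with a vertex set, let $\ts$ be a lift of $\sigma$ to $V$ that permutes the vertices, and let $V'\to V$ be a torsor under a finite group $H$.
\begin{enumerate}
\item If $\ts$ is inert at one point of the skeleton of an annulus, or at an adjacent vertex, then it is inert along the whole skeleton.
\item Suppose that $\ts$ is inert at a vertex $x$, and that $V'$ is unramified at $x$. Near $x$, there is a unique lift to $V'$ that is inert above $x$. It commutes with $H$, and it extends over each adjacent piece on which $V'$ has prime-to-$p$ monodromy.
\item Suppose that $\ts$ is inert and $V'$ is unramified at all vertices, and that $V'$ has prime-to-$p$ monodromy on all pieces. Then there is a unique lift to $V'$ that is inert above all vertices. It commutes with $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{To (1):} The lift preserves the annulus and its ends. So it sends a coordinate $t$ to $\gamma t(1+\phi)$, with $\gamma$ a unit of $\mathbb C_p$ and $|\phi|<1$. By \eqref{Ewild}, inertness at any one point of the skeleton means that $\ol\gamma=1$. This also follows from inertness at an adjacent vertex.

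\emph{To (2):} Finite \'etale covers of the germ of $V$ at $x$ are equivalent to finite \'etale $\HH(x)$-algebras \cite[\S3.4]{Ber}. The unramified ones are equivalent to finite \'etale $\kappa(x)$-algebras. This gives the lift near $x$. It is a section of the finite \'etale cover $\mathrm{Isom}_H(\ts^*V',V')$, whose monodromy on a piece as in the statement is prime to $p$. Such a cover of a disk is trivial, and such a cover of an annulus is a union of Kummer covers \cite[\S6.3]{Ber}. So a section near one end extends.

\emph{To (3):} Apply (2) on each star. On an annulus joining two vertices, both lifts are inert above the skeleton by (1), so they agree.
\end{proof}

Let $\Pi_f$ be the group of $\sigma\in\Pi$ that have a lift to $Y$ commuting with $G$. Let $\Pi_f^{st}$ be the subgroup of those having such a lift that is inert at all vertices. It is enough to construct lifts analytically over $X\setminus S$, since they then extend by normality and are algebraic by GAGA.

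For a three-point cover, the fixed field of $\Pi_f$ is $KT$. A lift that is inert at all vertices is unique, because an automorphism of a stable marked curve is determined by its reduction. These lifts therefore form a descent datum. A model of $f$ has stable reduction exactly when the Galois action on the geometric stable reduction is trivial (see \cite[\S4]{Ob2}). Hence $\Pi_f^{st}$ is open, and its fixed field is $K^{st}$.

\section{The auxiliary cover}\label{Saux}

In \S\ref{Saux} and \S\ref{Sproof}, $f$ is as in Theorem \ref{Tmain}, so $p^\nu$ is the order of inertia above $x_0$. If $\nu=0$, then $x_0$ is the only vertex, and \S\ref{Spieces} and Lemma \ref{Llift} (3) give $\Pi_f^{st}=\Pi$. This proves the theorem in that case. From now on we assume $\nu\ge1$, so that $f$ has bad reduction.

\subsection{Tails}
We recall the following from \cite[\S4, \S7]{Ob2} and \cite[Theorem 3.14, Lemmas 4.1 and 4.2]{Ob3}. For $n=1$ these results are due to Raynaud \cite{Ra2}.

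\begin{itemize}
\item[(A1)] The vertices at which $f$ is unramified are outermost vertices $\xi_b\neq x_0$, $b\in B$, called \emph{\'etale tails}. They bound disjoint closed disks $D_b$. A branch point lies in some $D_b$ if and only if its index is prime to $p$. The tail is \emph{primitive} if $D_b$ contains a branch point, and \emph{new} otherwise.
\item[(A2)] Let $h_b$ be the conductor of the residual cover at $\xi_b$ in the inward direction. Put $\alpha_b=h_b$ for a primitive tail, and $\alpha_b=h_b-1$ for a new tail. Then $\alpha_b>0$ and $\sum_b\alpha_b=1$. This is the vanishing cycles formula.
\item[(A3)] Let $U=X\setminus(S\cup\bigcup D_b)$, let $Y_U$ be a component of $f^{-1}(U)$, and let $G_U$ be its stabilizer. Then $G_U$ has a normal subgroup of order $p$. Its quotient by its maximal normal prime-to-$p$ subgroup is $\Z/p^N\rtimes\Z/m$, with faithful action and $m\mid m_G$. The corresponding quotient $Y'$ of $Y_U$ is the restriction of an algebraic cover of $X$, the \emph{strong auxiliary cover}. This cover is unramified at each $\xi_b$, with the same conductor $h_b$. Its $\Z/m$-quotient $Z\to X$ is branched only inside the $D_b$.
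\item[(A4)] At an outermost vertex $\xi\in U$ whose disk contains no branch point (a \emph{new inseparable tail}), the separable part of the residual cover has conductor at least $2$ in the inward direction.
\end{itemize}

By the Hasse--Arf theorem, $\alpha_b\in\frac1m\Z$. So there are at most $m\le p-1$ \'etale tails, and every nonempty sum of distinct $\alpha_b$'s is a $p$-adic unit.

Let $\Gamma$ be the intersection with $U$ of the tree spanned by $S$ and the $\xi_b$. Its complement in $U$ is a union of open disks. If there are $n_0$ new \'etale tails, then $\Gamma$ has $n_0+3$ ends. For a direction $w$ at a point of $\Gamma$, let $\alpha(w)$ be the sum of the $\alpha_b$ over the tails in that direction.

\subsection{Slopes}
Identify $\Z/p^N$ with $\mu_{p^N}$. Then $Y'$ gives a class $c\in H^1(Z|_U,\mu_{p^N})$ of order $p^N$. It lies in the eigenspace of a faithful character $\chi:\Z/m\to\Z_p^\times$. For open $V\subseteq U$, a \emph{$\chi$-class} on $V$ is an element of this eigenspace of $H^1(Z|_V,\mu_{p^N})$. Equivalently, it is an element of $H^1(V,\MM)$, where $\MM$ is the corresponding twist of $\mu_{p^N}$. All the $\chi$-classes that we use are restrictions of algebraic classes, so \S\ref{Storsors} applies to them.

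The depth of a $\chi$-class $e$ descends to $V$. Let $h_e(w)$ be minus its slope in the direction $w$. If $\delta_e(x)>0$, then $\omega_e(x)$ is an eigenform. So by (D2), in a coordinate $t$ on the residue line,
$$\omega_e(x)=\gamma\prod_{w\in k}(t-w)^{h_e(w)-1}dt,\qquad\gamma\in k^\times,$$
and $\sum_w(h_e(w)-1)=-2$, where the sum runs over all directions at $x$. Let $\Lambda\subset V$ be a compact finite tree on which $\delta_e>0$. Subdivide it so that $\delta_e$ is linear on the edges, and add these identities over its vertices. Each edge contributes $-2$, and we obtain
\begin{equation}\label{Esum}
\sum_{w\text{ leaving }\Lambda}(h_e(w)-1)=-2 .
\end{equation}
By (D3), $h_e(w)\ge1$ if $w$ is a disk contained in $V$.

\begin{lemma}\label{Lslopes}
The depth $\delta_c$ is positive on $\Gamma$. For every direction $w$ at a point of $\Gamma$,
$$h_c(w)=1+\alpha(w)-|S\cap w| .$$
In particular, $\delta_c$ does not increase outward. If $e$ is any $\chi$-class of positive depth at that point, then $h_e(w)\equiv\alpha(w)\pmod\Z$.
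\end{lemma}

\begin{proof}
(cf.\ \cite[Lemma 5.5]{Ob2}) Every annulus in $U$ is adjacent to a ramified vertex, so $\delta_c>0$ on $\Gamma$. Apply \eqref{Esum} to a large subtree of $\Gamma$. We have $h_c=h_b$ toward $\xi_b$, and $h_c=0$ toward a branch point. By (A2), these directions already contribute $-2$. So $h_c(w)=1$ for every direction leaving $\Gamma$. The formula now follows from \eqref{Esum}, applied to the part of $\Gamma$ in the direction $w$. An outward direction contains at most one branch point, so there $h_c(w)\geq0$. Lastly, $\omega_e/\omega_c$ is a function on the residue line.
\end{proof}

\subsection{A maximum principle}
Let $\ol Z$ be the residue curve of a point of $Z$ above $x\in\Gamma$. By Lemma \ref{Lslopes}, the $\chi$-eigenfunctions on $\ol Z$ have order congruent to $\alpha(w)$ modulo $\Z$ at each $w$. The regular ones therefore form a line bundle on the residue line of degree $-\sum_w\langle\alpha(w)\rangle$, where $\langle\cdot\rangle$ is the fractional part. This degree is at least $-1$, by (A2). Hence
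\begin{equation}\label{EH1}
H^1(\ol Z,\OO)_\chi=0 .
\end{equation}
The use of such a vanishing to exclude exact forms comes from Wewers \cite{We2}.

\begin{lemma}\label{Lmax}
Let $x\in\Gamma$, and let $e$ be a $\chi$-class defined near $x$ and on all disks attached to $\Gamma$ at $x$. Suppose that $\delta_e|_\Gamma$ has a positive local maximum at $x$. Then $\delta_e(x)\ge\frac p{p-1}$, and $e$ has nontrivial reduction above $x$.
\end{lemma}

\begin{proof}
Otherwise $\omega_e(x)$ is nilpotent, by (D4) or Lemma \ref{Ldlog} (2). All $h_e(w)$ are nonnegative, so $\omega_e(x)$ has at most simple poles on $\ol Z$. The Cartier operator preserves this property. It also preserves the $\chi$-eigenspace, since $\chi$ reduces to an $\mathbb F_p$-valued character. The last nonzero Cartier iterate of $\omega_e(x)$ is exact, so it has no poles. It is thus a nonzero element of $H^0(\ol Z,d\OO)_\chi$. But the sequence $0\to\OO\xrightarrow{F}\OO\to d\OO\to0$ embeds this group in $H^1(\ol Z,\OO)_\chi$, contradicting \eqref{EH1}.
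\end{proof}

\begin{lemma}\label{Lvanish}
A $\chi$-class $e$ on $U$ with $\delta_e=0$ on $\Gamma$ is zero.
\end{lemma}

\begin{proof}
By semistable reduction, we can choose a vertex set of $U$ on $\Gamma$ such that the preimages of its annuli in the cover defined by $e$ are annuli. By \S\ref{Spieces}, $e$ is trivial on all pieces. So the residual class at a vertex lies in $H^1(\ol Z,\Z/p^N)_\chi$. This group is zero by \eqref{EH1}, as $H^1(\ol Z,\Z/p)\subseteq H^1(\ol Z,\OO)$. Hence $e$ is trivial on each star. It is therefore given by a \v Cech cocycle, which consists of a section of $\MM$ on each annulus joining two vertices.

If such a section is nonzero, then $Z$ splits over the annulus, so $\alpha(w)\in\Z$ along it. By (A2), all tails then lie on one side. The other side, with its branch points filled in, is a disk over which $Z$ is \'etale, and hence trivial. The section extends to that side, so its contribution to the cocycle is a coboundary.
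\end{proof}

For prime-to-$p$ branching indices, the next result is due to Obus \cite{Ob4}.

\begin{prop}\label{Pmult}
We have $N=\nu$ and $\delta_c(x_0)=\nu+\frac1{p-1}$. The reduction of $c$ above $x_0$ is not a $p$th power.
\end{prop}

\begin{proof}
The class $p^{N-1}c$ is nonzero, so its depth is positive somewhere on $\Gamma$. This depth tends to $0$ at each $\xi_b$, and is eventually constant toward the branch points. So it attains a maximum, which is at least $\frac p{p-1}$ by Lemma \ref{Lmax}. By \eqref{Emultiple}, $\delta_c$ takes its greatest possible value $N+\frac1{p-1}$ there. By Lemma \ref{Lslopes}, it does so at $x_0$ too. The reduction of $c$ above $x_0$ is therefore not a $p$th power, and the inertia group there has order $p^N$.
\end{proof}

\section{Proof of the main theorem}\label{Sproof}

\subsection{The cyclotomic subfield}

\begin{proof}[Proof of Theorem \ref{Tmain} (1)]
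Let $\sigma\in\Pi_f$, and let it act inertly on the maximal unramified extension of $\HH(x_0)$. Over this field, $f$ is induced along an embedding $\iota:\mu_{p^\nu}\to G$ from the Kummer torsor of a unit $u$. By Proposition \ref{Pmult}, $\ol u$ is not a $p$th power. The conjugate cover is induced along $\iota$ from the Kummer torsor of $\sigma(u)^a$, where $a^{-1}$ is the cyclotomic character of $\sigma$.

The two $G$-torsors are isomorphic. So $\sigma(u)^a\equiv u^{a'}$ modulo $p^\nu$th powers, where $a'\in(\Z/p^\nu)^\times$ is induced by an element of $G$ normalizing the image of $\iota$. Reducing, we get $a=a'$ in $(\Z/p^\nu)^\times$. Now $a$ has $p$-power order, whereas $a'$ has prime-to-$p$ order because the $p$-Sylow subgroups are abelian. Thus $a=1$, and $\sigma\in\Pi_\nu$.
\end{proof}

\subsection{Invariance of the auxiliary cover}

\begin{prop}\label{Pinvariant}
The group $\Pi$ fixes each $\xi_b$. It thus preserves $U$, is inert along $\Gamma$, and acts on $Z|_U$ by the lifts of Lemma \ref{Llift} (3). The class $c\in H^1(Z|_U,\mu_{p^\nu})$ is invariant under this action.
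\end{prop}

Here $\Pi$ acts on the coefficients as well, so that $\sigma$ sends the Kummer class of $u$ to that of $\sigma(u)$.

\begin{proof}
Fix $\sigma\in\Pi$. Let $D_b'$ be the smallest closed disk containing $D_b$ and $\sigma D_b$; these lie in the same direction at $x_0$. The disk $D_b'$ is $\sigma$-stable. Call it \emph{moved} if $\sigma D_b\ne D_b$. In that case $\sigma$ acts on its residue line by a translation with $\tau\ne0$, so $D_b'$ contains no branch point and no smaller $\sigma$-stable disk. It follows that any two of the $D_b'$ are equal or disjoint.

Let $U'=X\setminus(S\cup\bigcup D_b')\subseteq U$ and $\Gamma'=\Gamma\cap U'$. Then $\sigma$ preserves $U'$ and is inert along $\Gamma'$. By Lemma \ref{Llift}, it has a lift to $Z|_{U'}$ that is inert above $\Gamma'$. So $e=\sigma c-c$ is a $\chi$-class on $U'$, and it has trivial reduction above every point of $\Gamma'$. It is the restriction of an algebraic class on the fiber product of $Z$ and its conjugate.

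We examine $\delta_e$ at the ends of $\Gamma'$. Toward a branch point it is eventually constant. Toward a disk that is not moved it tends to $0$, by (D1). Now let $x\in\Gamma$ be the boundary point of a moved disk. By Lemma \ref{Lslopes},
$$\omega_c(x)=\gamma\prod_{w\in k}(t-w)^{\alpha(w)}dt=\gamma t^\alpha(1+O(1/t))\,dt ,$$
where $\alpha=\sum_{w\in k}\alpha(w)$ is positive and is a $p$-adic unit. In the inward direction, the inert lift replaces $t^\alpha$ by $t^\alpha(1+\tau/t)^\alpha$. Hence
$$\omega_{\sigma c}(x)-\omega_c(x)=\gamma\alpha\tau\,t^{\alpha-1}(1+O(1/t))\,dt\neq0 .$$
By (D1) and (D2), $\delta_e$ is positive at this end, and it \emph{increases}, with slope $\alpha$, as we move from $x$ into $\Gamma'$.

Consequently, if $\delta_e$ is not identically zero on $\Gamma'$, it attains a positive maximum at a point of $\Gamma'$. This contradicts Lemma \ref{Lmax}. So $\delta_e=0$ on $\Gamma'$, and no disk is moved. Then $U'=U$, and $e=0$ by Lemma \ref{Lvanish}.
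\end{proof}

\subsection{The \'etale tails}

\begin{lemma}\label{Ltail}
Let $\xi$ be an \'etale tail or a new inseparable tail, fixed by $\sigma\in\Pi$. Let $c'$ be a multiple of $c$ that is unramified at $\xi$. Suppose that its residual conductor $h$ in the inward direction is greater than $1$, and that $h-1$ is a $p$-adic unit. If $\sigma\in\Pi_\nu$ or $h\ge2$, then $\sigma$ is inert at $\xi$.
\end{lemma}

\begin{proof}
Let $\psi$ be the residual character of $c'$ in the inward direction, and suppose that $\sigma$ acts by a translation with $\tau\ne0$. On the adjacent inward annulus we have $\sigma c'=c'$. So $\tau^*\psi=a\psi$, where $a\equiv1\pmod p$ comes from the action of $\sigma$ on $\mu_{p^\nu}$. By Lemma \ref{Ltranslate}, $(a-1)\psi$ has conductor $h-1>0$. This is absurd if $\sigma\in\Pi_\nu$. In general, $p\psi$ has conductor at most $h/p$. Thus $h-1\le h/p$, which gives $h<2$.
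\end{proof}

The group $\Pi$ is inert at each primitive tail, because it fixes the branch point. By Lemma \ref{Ltail}, $\Pi_\nu$ is inert at each new \'etale tail. Whenever $\sigma$ is inert at $\xi_b$, Lemma \ref{Llift} (2) gives a lift $\sigma_b$ to $Y$ near $\xi_b$ that commutes with $G$ and is inert above $\xi_b$. By \S\ref{Spieces}, it extends over $D_b$. It is also defined over a thin annulus $A_b\subset U$ adjacent to $\xi_b$, and is inert above the skeleton of $A_b$. It therefore induces lifts to $Y_U|_{A_b}$ and $Y'|_{A_b}$.

\begin{lemma}\label{Laction}
The action of $\Pi$ on $Z|_U$ lifts to an action $\sigma\mapsto\ts$ on $Y'$, compatible with the Galois action on $\mu_{p^\nu}$, with the following property. For $\sigma\in\Pi_\nu$, the lift $\ts$ commutes with $\Gal(Y'/U)$ and agrees with $\sigma_b$ over each $A_b$.
\end{lemma}

\begin{proof}
By Proposition \ref{Pinvariant}, each $\sigma$ lifts to the $\MM$-torsor $Y'/(\Z/m)$, compatibly with its action on $\MM$. It hence lifts to $Y'$. The lift is unique up to $H^0(U,\MM)$.

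Suppose that $m>1$. Then there are at least two tails, since $Z$ is connected. So no $\alpha_b$ is an integer, and $\MM$ has no nonzero section over any $A_b$. Lifts are therefore unique, both over $U$ and over $A_b$. This proves the lemma in this case.

Suppose that $m=1$. Then there is one tail, and either it is primitive with $h_b=1$, or it is new with $h_b=2$. By Lemma \ref{Ltail}, $\sigma_b$ is defined for all $\sigma\in\Pi$. Since $h_b<p$, a chosen component $A'$ of $Y'|_{A_b}$ is a $\mu_p$-torsor. As $\sigma$ fixes $\mu_p$, and $H^0(U,\MM)=H^0(A_b,\MM)$, there is exactly one choice of $\ts$ that agrees with $\sigma_b$ on $A'$. These choices form an action. If $\sigma\in\Pi_\nu$, both lifts commute with $\mu_{p^\nu}$, so they agree on all components.
\end{proof}

\begin{lemma}\label{Lglue}
Let $\sigma\in\Pi_\nu$. Suppose that $\ts$ has a lift to $Y_U$ that commutes with $G_U$ and is inert above the skeleton of each $A_b$. Then this lift extends to a lift to $Y$ that commutes with $G$ and is inert above each $\xi_b$.
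\end{lemma}

\begin{proof}
Over $A_b$, the given lift and $\sigma_b$ are two inert lifts of $\ts$ along the prime-to-$p$ cover $Y_U\to Y'$. So they agree. Extend the given lift $G$-equivariantly to $f^{-1}(U)$, and glue it to the $\sigma_b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain} (2)]
The normal subgroup of order $p$ in $G_U$ lies in a unique $p$-Sylow subgroup of $G$. So $G_U$ has a normal $p$-Sylow subgroup $P_U$, and $Y_U$ is the fiber product of $Y'$ and $Y_U/P_U$ over $Z|_U$.

Let $\sigma\in\Pi_\nu$. The cover $Y_U/P_U\to U$ has prime-to-$p$ degree, and $U$ has a vertex set on $\Gamma$. By Lemma \ref{Llift}, $\sigma$ has a lift to $Y_U/P_U$ that is inert above $\Gamma$. The product of this lift with $\ts$ satisfies the hypotheses of Lemma \ref{Lglue}. So $\Pi_\nu\subseteq\Pi_f$, and part (1) gives equality.
\end{proof}

\subsection{The inseparable components}
For general $G$, we have
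\begin{equation}\label{Ecriterion}
\Pi_f^{st}=\{\sigma\in\Pi_\nu\ :\ \ts\text{ is inert above every vertex of $f$ in $U$}\}.
\end{equation}
Indeed, the inclusion $\supseteq$ follows from Lemma \ref{Llift} (3), applied to $Y_U\to Y'$, and Lemma \ref{Lglue}. Conversely, an element of $\Pi_f^{st}$ lies in $\Pi_\nu$ by part (1) of the theorem. Its inert lift restricts to each $\sigma_b$, and so induces $\ts$ on $Y'$.

\begin{lemma}\label{Linsep}
Let $x\in U$ be a vertex of $f$, and let $x'$ be the nearest point of $\Gamma$. Then $\Pi$ is inert at $x$. If a multiple $c'$ of $c$ is unramified at $x$, then $\delta_{c'}(x')\le\frac1{p-1}$.
\end{lemma}

\begin{proof}
This is clear if $x=x'$. Otherwise $x$ lies in a disk $D$ attached to $\Gamma$ at $x'$, and there is a new inseparable tail $\xi$ equal to $x$ or outward from it. Let $p^i$ be the order of inertia at $\xi$, and put $e=p^ic$. By (A4), $e$ has residual conductor $h\ge2$ at $\xi$ in the inward direction. This is an integer, since $Z$ splits over $D$. By (D2) and (D3), $\delta_e$ is positive on the path from $x'$ to $\xi$, except at $\xi$ itself. By Proposition \ref{Pinvariant}, the same holds for each $\Pi$-conjugate of $\xi$. These conjugates all lie in $D$. Let $o$ be their number, a power of $p$.

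Let $\Lambda_0$ be a large compact subtree of the connected component of $x'$ in $\Gamma\cap\{\delta_e>0\}$. Consider a direction $w$ leaving $\Lambda_0$ along $\Gamma$. Either $\delta_e$ is decreasing to zero, so that $h_e(w)>0$, or $w$ leads only to a branch point and $h_e(w)=\alpha(w)=0$. In both cases $h_e(w)\ge\alpha(w)$, by Lemma \ref{Lslopes}. There are at most $n_0+3$ such directions, and their $\alpha(w)$ add up to $1$.

Add to $\Lambda_0$ the paths from $x'$ to points just short of the conjugates of $\xi$. Then \eqref{Esum} gives $o(h-1)+1-(n_0+3)\le-2$, that is,
$$o(h-1)\le n_0\le p-1 .$$
So $o=1$, and $h-1$ is a $p$-adic unit. By Lemma \ref{Ltail}, $\Pi$ is inert at $\xi$, and hence at $x$.

Applying \eqref{Esum} to the path inside $D$ gives $h_e(D)\ge h\ge2$, whereas $h_c(D)=1$. So $\omega_e(x')$ and $\omega_c(x')$ are not proportional, and $\delta_e(x')\le\frac1{p-1}$ by \eqref{Emultiple}. Finally, $c'$ is unramified at $\xi$ by purity, so it is a multiple of $e$.
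\end{proof}

\begin{lemma}\label{Lexponent}
Let $s=2$, or let $s=1$ and $m<p-1$. Let $c'=p^ic$ with $i<\nu$, and let $x'\in\Gamma$ satisfy $\delta_{c'}(x')\le\frac1{p-1}$. Then $p^sc'$ is unramified at $x'$.
\end{lemma}

\begin{proof}
Put $e=p^sc'$, and suppose that $\delta_e(x')>0$. By \eqref{Emultiple}, $\delta_c(x')\le i+\frac1{p-1}$. By Proposition \ref{Pmult}, there is a point $x''$ inward from $x'$ with $\delta_c(x'')=i+\frac p{p-1}$. At $x''$, and on the part of $\Gamma$ outward from it, we have $\delta_{c'}\le\frac p{p-1}$. By (D4), we have there
\begin{equation}\label{Esmall}
\delta_e\le\frac{p^{1-s}}{p-1}<\frac p{p-1}.
\end{equation}

Let $x\neq x'$ be a point of the path from $x''$ to $x'$ with $\delta_e(x)>0$, and let $w$ be the direction toward $x'$. If $h_e(w)\le0$, then $\delta_e$ attains a positive maximum on the part of $\Gamma$ in the direction $w$. By \eqref{Esmall}, this contradicts Lemma \ref{Lmax}. So $h_e(w)>0$, and hence $h_e(w)\ge\alpha(w)$. If $\alpha(w)=0$, then $w$ contains a branch point and $h_c(w)=0$. Otherwise $\alpha(w)\ge1/m$ and $h_c(w)\le1+\alpha(w)$. In both cases
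$$h_e(w)\ge\frac{h_c(w)}{m+1}.$$

As we move from $x'$ to $x''$, the depth $\delta_c$ increases by at least $1$. So $\delta_e$ stays positive, and increases by at least $\frac1{m+1}$. Now \eqref{Esmall} gives $m+1>p^{s-1}(p-1)$, contrary to our assumption on $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain} (3)]
Let $x\in U$ be a vertex of $f$, with inertia of order $p^{\nu-j}$. Thus $0\le j\le\nu-1$. Let $z\in Z$ lie above $x$. The class $c'=p^{\nu-j}c$ corresponds to the $\mu_{p^j}$-torsor $Y'/\mu_{p^{\nu-j}}$ over $Z|_U$, which is unramified at $z$. Let $\Phi$ be its set of points with values in the maximal unramified extension of $\HH(z)$.

By Lemma \ref{Linsep}, $\Pi$ acts inertly on this field. Together with Lemma \ref{Laction}, this makes $\Phi$ a $\mu_{p^j}$-torsor with a compatible action of $\Pi$. For $\sigma\in\Pi_\nu$, the lift $\ts$ is inert above $x$ if and only if $\sigma$ acts trivially on $\Phi$. This is because the quotient by the inertia group is purely inseparable on residue fields. In particular, the open subgroup $\Pi_f^{st}$ acts trivially. By Kummer theory, $\Phi$ is the torsor of $p^j$th roots of some $\beta_x\in T^\times$. By \eqref{Ecriterion}, $K^{st}$ is the compositum of the fields $T_\nu(\beta_x^{1/p^j})$.

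If $j\le s$, this field has the required form. Suppose that $j>s$. Then $\nu\ge3$, and $s$ is as in Lemma \ref{Lexponent}. Follow the path from $x$ to the nearest point $x'\in\Gamma$. Continue inward until some \'etale tail $\xi_b$ lies outward, and then go out to $\xi_b$. By Lemma \ref{Lslopes}, $\delta_c\le\delta_c(x')$ on the part of this path in $\Gamma$. By Lemma \ref{Linsep} and \eqref{Emultiple}, $\delta_{c'}\le\frac1{p-1}$ there. So Lemma \ref{Lexponent} and purity show that $p^sc'$ is unramified along the whole path.

Let $\sigma\in\Pi_\nu$. We claim that on the torsor corresponding to $p^sc'$, the lift $\ts$ is inert above the whole path. This holds over $A_b$, and it propagates along annuli by Lemma \ref{Llift} (1). Near a vertex, $\ts$ differs from the inert lift of Lemma \ref{Llift} (2) by a deck transformation. This transformation lies in the inertia group along the incoming annulus, so it is trivial. The claim follows.

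Hence $\beta_x$ is a $p^{j-s}$th power in $T_\nu$. The kernel of $T^\times/p^{j-s}\to T_\nu^\times/p^{j-s}$ is $H^1(\Gal(T_\nu/T),\mu_{p^{j-s}})$. It has order at most $p$, since the Galois group is cyclic with a generator acting by $1+p$. It is therefore generated by $\zeta_p$. So $\beta_x=\zeta_p^a\beta^{p^{j-s}}$ for some integer $a$ and some $\beta\in T^\times$. As $j+1\le\nu$, we get $T_\nu(\beta_x^{1/p^j})=T_\nu(\beta^{1/p^s})$.

This proves the statement for $K^{st}$. The field $KT$ lies between $T_\nu$ and $K^{st}$, so by Kummer theory it has the same form.
\end{proof}

\subsection{Higher ramification groups}

\begin{proof}[Proof of Corollary \ref{Cmain}]
For $u>0$, let $\Pi^u\subseteq\Pi$ be the upper ramification group of $\Gal(\ol\Q_p/\Q_p)$. Let $F/\Q_p$ be finite and tame, with ramification index $e_F$ and normalized valuation $v_F$. Let $\varpi$ be a uniformizer, let $s\ge1$, and let $\rho$ be a root of the Eisenstein polynomial $E(t)=t^{p^s}-\varpi$. By \cite[Appendice]{De}, the splitting field of $E$ has conductor
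$$v_F(E'(\rho))+\max_{\rho'\ne\rho}v_F(\rho'-\rho)-1=e_F\Bigl(s+\frac1{p-1}\Bigr)$$
over $F$, where $\rho'$ runs over the other roots. Since $F^\times$ is generated by uniformizers, $\Pi^u$ fixes all $p^s$th roots of elements of $T$ when $u>s+\frac1{p-1}$.

For $u$ as in the corollary, Theorem \ref{Tmain} thus gives $\Pi^u\cap\Pi_f=\Pi^u\cap\Pi_\nu$. This group is normal in $\Gal(\ol\Q_p/\Q_p)$. So $I^u$ is isomorphic to the $u$th upper ramification group of $\Q_p(\zeta_{p^\nu})/\Q_p$, which is cyclic of the stated order. Lastly, if $n\ge1$, then $n\ge\nu$ and $n>s+\frac1{p-1}$. So $I^n=1$ for every embedding $\ol\Q\subset\ol\Q_p$.
\end{proof}

\section{Arbitrary $p$-Sylow subgroups}\label{Sfinite}

We now prove Theorem \ref{Tfinite}. In this section, \emph{bounded} means bounded in terms of $p$, $n$ and $r$. We construct a cover of bounded degree that absorbs the wild ramification of $f$. Unlike the auxiliary cover, it has no new branch points, so there are only finitely many possibilities for it.

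\subsection{Covers in characteristic $p$}
A \emph{marked curve} is a smooth proper connected curve $\ol Y/k$ with a finite set $\Sigma$ of closed points. Put $\varepsilon(\ol Y)=2g(\ol Y)-2+|\Sigma|$. A cover of $\ol Y$ is \emph{tame} if it is tamely ramified above $\Sigma$ and \'etale elsewhere. We mark it by the preimage of $\Sigma$, so that $\varepsilon$ is multiplied by the degree. We write $\pi_1^t(\ol Y)$ for the corresponding fundamental group.

Esnault and Srinivas \cite{ES} tamify local systems by covers of bounded degree, which may have further ramification. The next lemma allows no further ramification.

\begin{lemma}\label{Lcharp}
Let $H$ act faithfully on a marked curve $\ol Y$, with quotient $\PP^1_k$. Suppose that $v_p(|H|)\le n$, that stabilizers of unmarked points are $p$-groups, and that $\varepsilon(\ol Y)\le p^n(r-2)|H|$. Then there is a Galois cover $\ol Y'\to\PP^1_k$ of bounded degree, marked above the image of $\Sigma$, such that the compositum of $\ol Y$ and $\ol Y'$ is a tame cover of both.
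\end{lemma}

\begin{proof}
Let $R_1$ be the image of $\Sigma$, and let $R_2$ be the set of the remaining branch points. We may assume that $\infty\notin R=R_1\cup R_2$. Let $I_a$ be an inertia group above $a\in R$. The Hurwitz formula gives
$$\frac{\varepsilon(\ol Y)}{|H|}=-2+|R_1|+\sum_{a\in R_2}\Bigl(1-\frac1{|I_a|}\Bigr)+\sum_{a\in R}\int_0^\infty\Bigl(1-\frac1{|I_a^u|}\Bigr)du .$$
So $|R|$ and the integrals are bounded. Dividing $I_a$ by its maximal normal prime-to-$p$ subgroup leaves the integral unchanged, and gives a group of order at most $p^n\cdot(p^n)!$. By the Katz--Gabber theorem \cite{Kz}, the corresponding local extension extends to a cover of $\PP^1_k$ with the same group, which is tamely ramified at $\infty$ and \'etale outside $\{a,\infty\}$.

Let $\ol W$ be the compositum of these covers, with group $J$. Mark it above $R\cup\{\infty\}$, and label each marked point by $R_1$, $R_2$ or $\infty$. The genus, $|J|$, and the number of marked points are bounded. So all such data occur among the fibers of finitely many smooth proper families over $k$-schemes of finite type, with disjoint labeled sections and a $J$-action that is free away from the sections.

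By a \emph{solution} for a fiber $\ol W$ we mean a connected tame cover of $\ol W$ that is Galois over $\ol W/J$, with group $J'\subseteq J\times H'$ projecting onto both factors. Here $H'$ is any finite group. We require the stabilizer $I\subseteq J'$ of a marked point to satisfy the following conditions.
\begin{itemize}
\item For the label $R_1$, the kernel of $I\to H'$ has prime-to-$p$ order.
\item For the label $R_2$, both $I\to J$ and $I\to H'$ are injective.
\item For the label $\infty$, the map $I\to H'$ is trivial.
\end{itemize}
The $H'$-quotient $\ol Y'$ of a solution is \'etale outside $R$. It has the same completions as $\ol Y$ above $R_2$, and the same completions up to tame extension above $R_1$. So it is as required, apart from the bound on its degree. Moreover, the compositum of $\ol W$ and $\ol Y$ is a solution.

It remains to show that, in a given family, finitely many groups $H'$ suffice for all fibers that have a solution. By Noetherian induction, we may assume that the base is integral and that some closed fiber has a solution. We must then find one group that works on a dense open subset.

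By Grothendieck's deformation theory of tame covers \cite[XIII]{SGA}, the given solution extends uniquely, with its $J'$-action, over the complete local ring of the base. The marked points extend to disjoint sections, so their stabilizers are the same in all fibers. This deformation descends to a finitely generated subalgebra. The spectrum of this subalgebra dominates the base, so its image contains a dense open subset. All closed fibers there have a solution with the same group.
\end{proof}

\subsection{Patching}

\begin{prop}\label{Pbounded}
Let $f$ be a $G$-cover of $X=\PP^1$ with branch locus $S$, where $|S|=r$ and $v_p(|G|)\le n$. There is a connected \'etale cover $W\to X\setminus S$ of bounded degree with the following properties.
\begin{enumerate}
\item The points of $W$ above the vertices of $f$ have residue curves of positive genus.
\item The pullback of $f$ to $W$ is unramified at these points. It has prime-to-$p$ monodromy on each connected component of their complement.
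\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: a cover of each star.} Let $x$ be a vertex of $f$, with star $V_x$. Let $y$ lie above $x$, with star $V_y$, decomposition group $G_y$ and inertia group $I_y$. Mark its residue curve $\ol Y$ by the directions of the adjacent annuli. The numbers $\varepsilon$ attached to the vertices of $Y$ are positive by stability, and their sum is $(r-2)|G|$. So $\varepsilon(\ol Y)\le(r-2)|G_y|$, and Lemma \ref{Lcharp} applies to $H=G_y/I_y$. Let $\ol Y'$ be the resulting curve.

A tame cover of $\ol Y$ lifts functorially to an \'etale cover of $V_y$. Indeed, it lifts near $y$, and the lift extends over the pieces as a trivial or a Kummer cover (cf.\ \cite[\S6]{ABBR}). Let $\tilde V\to V_y$ be the limit of these covers. It is Galois over $V_x$, with group $\pi$, say. The inertia subgroup of $\pi$ maps isomorphically onto $I_y$. The quotient of $\pi$ by this subgroup contains $\pi_1^t(\ol Y')$ with bounded index, because $\ol Y$ and $\ol Y'$ have the same maximal tame cover.

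By Shafarevich's theorem, the maximal pro-$p$ quotient of each open subgroup of $\pi_1^t(\ol Y')$ is free. So $\pi_1^t(\ol Y')$ has $p$-cohomological dimension at most $1$. Hence it has no $p$-torsion, and its extension by $I_y$ splits \cite[I, \S3]{Se}. Let $\Delta$ be the normal core in $\pi$ of the image of a splitting. Then $\Delta$ has bounded index and no $p$-torsion. It maps isomorphically onto $\pi_1^t(\ol W)$, where $\ol W$ is the marked residue curve of $\tilde V/\Delta$. The number $\varepsilon(\ol W)$ is positive and bounded.

Fix a prime $\ell\ge3$ other than $p$, and replace $\Delta$ by the closure of $\Delta^\ell[\Delta,\Delta]$. The index stays bounded. Now $\ol W$ has positive genus. It also has at least two marked points above each annulus of $V_x$, because the abelian cover that we have just taken is not cyclic.

\emph{Step 2: matching along the annuli.} Let $A$ be an annulus of $V_x$. Adjoin all prime-to-$p$ roots of a coordinate of $A$ to a component of $f^{-1}(A)$. The resulting Galois group $\pi_A$ is an extension of $\prod_{q\ne p}\Z_q$ by a finite $p$-group $P_A$. It depends only on $f|_A$. It maps to $\pi$, injectively on $P_A$. The components of $\tilde V/\Delta$ above $A$ correspond to the preimage $\Delta_A$ of $\Delta$.

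The group $\Delta_A$ is open and normal, and meets $P_A$ trivially. So it is the prime-to-$p$ part of $\Delta_AP_A=\Delta_A\times P_A$. It is therefore determined by the prime-to-$p$ part $M_A$ of its index.

Let $M$ be a bounded prime-to-$p$ integer divisible by all the $M_A$, for all vertices $x$. Replace $\Delta$ by the closed subgroup generated by $\Delta^M[\Delta,\Delta]$ and, for each $A$, the $(M/M_A)$th powers of the inertia groups of $\pi_1^t(\ol W)$ above $A$. This subgroup is normal in $\pi$ and has bounded index. The abelianized prime-to-$p$ fundamental group of $\ol W$ has the single relation that the sum of the inertia generators is zero. Since there are at least two marked points above each $A$, the new cover of $\ol W$ has ramification index exactly $M/M_A$ above $A$. So now $M_A=M$ for all $x$ and $A$.

\emph{Step 3: gluing.} Take disjoint copies of each $\tilde V/\Delta$, so as to obtain covers of the stars of one common bounded degree. By Step 2, the two covers of an annulus joining two vertices are isomorphic. Glue them by arbitrary isomorphisms, and let $W$ be a connected component of the result. Near the punctures $W$ is dominated by Kummer covers of $Y$. So it extends over $S$, and is algebraic by GAGA.

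Property (1) holds by Step 1. The inertia subgroup of $\pi$, and the stabilizers in $\pi$ of components above disks, are finite $p$-groups. So they meet $\Delta$ trivially. The groups $\Delta_A$ are prime to $p$. This gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tfinite}]
Let $d$ be the bound of Proposition \ref{Pbounded}. For an $F$-rational branch locus $S$, let $X'\to X$ be the compositum of all connected covers of degree at most $d$ that are \'etale outside $S$. It is Galois of bounded degree. It corresponds to a characteristic subgroup of the geometric fundamental group, and $X\setminus S$ has an $F$-point, so it has a model over $F$.

Over an extension of $F$ of bounded degree, the deck transformations and the points above $S$ are rational, and $X'$ has stable reduction. Let $L$ be the compositum of all extensions of $F$ of at most this degree. It is finite over $F$, and it depends only on $F$, $n$ and $r$.

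Let $\sigma\in\Gal(\ol\Q_p/LT)$. Then $\sigma$ has a lift to $X'$ that commutes with $\Gal(X'/X)$ and is inert at the vertices of the stable model of $X'$. Let $f$ be a $G$-cover with branch locus $S$ and $v_p(|G|)\le n$. The curve $X'$ dominates the curve $W$ of Proposition \ref{Pbounded}. By (1), every point of $X'$ above a vertex of $f$ has a residue curve of positive genus, so it is a vertex of $X'$. By (2), the pullback of $f$ to $X'$ satisfies the hypotheses of Lemma \ref{Llift} (3).

The resulting lift commutes with $G\times\Gal(X'/X)$, by uniqueness. It therefore descends to a lift to $Y$ that commutes with $G$ and is inert at all vertices. So $\sigma\in\Pi_f^{st}$, and $K^{st}\subseteq LT$.
\end{proof}

\section{Further questions}\label{Squestions}

\begin{question}
Which $\beta_i$ occur in Theorem \ref{Tmain} (3)? Can they always be chosen in $1+p\OO_T$?
\end{question}

A positive answer would extend the description of $I^u$ in Corollary \ref{Cmain} to smaller values of $u$.

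\begin{question}
Can the field $L$ of Theorem \ref{Tfinite} be given explicitly?
\end{question}

The only ineffective step in our proof is the Noetherian induction in Lemma \ref{Lcharp}.

\appendix
\section{Two examples}\label{Aexamples}

Let $f$ be a three-point cover, and let $\ell\ge3$ be a prime other than $p$. Let $\hat f$ be the three-point cover given by the maximal abelian \'etale cover of exponent $\ell$ of $Y\setminus f^{-1}(S)$. Its Galois group has the same $p$-Sylow subgroup as that of $f$. Let $\hat K$ be its field of moduli. We claim that
\begin{equation}\label{Ehat}
K^{st}\subseteq\hat KT .
\end{equation}
Indeed, $\hat KT$ has cohomological dimension at most $1$, so $\hat f$ is defined over it as a Galois cover. On the resulting model of $Y$, the Galois action on $H_1(Y\setminus f^{-1}(S),\Z/\ell)$ is trivial. So the ramification points and the $\ell$-torsion of the Jacobian are rational, and this model has stable reduction by Raynaud's criterion.

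\subsection*{Radicals occur}
In \cite[Appendix A]{Ob2}, Obus gives an $SL_2(251)$-cover $f$ that has nontrivial wild monodromy at $p=5$ over a field containing $\mu_{5^\infty}$. The center of the group has order $2$, so twisting does not remove this monodromy. By \eqref{Ehat}, $\hat KT\not\subseteq T(\mu_{5^\infty})$, although the group of $\hat f$ has a cyclic $5$-Sylow subgroup.

\subsection*{The exponent of $P$ does not suffice}
Let $M>1$ be prime to $p$, and let $f$ be given by
$$z^M=x,\qquad y_\zeta^p=1-\zeta z\quad(\zeta\in\mu_M).$$
Its $p$-Sylow subgroup is elementary abelian. The inert lift of $\sigma\in\Pi_f^{st}$ fixes all ramification points. Looking above $z=1$ and $z=0$, we see that it fixes the functions $z$ and $y_\zeta$. So $\sigma$ fixes the values $(1-\zeta)^{1/p}$ of the $y_\zeta$ above $z=1$. By \eqref{Ehat}, these values lie in $\hat KT$.

For $\zeta\ne1$, write $(1-\zeta^p)/(1-\zeta)^p=1+p\phi(\zeta)$. The rational function $\phi$ is nonconstant modulo $p$. If $a$ is a unit of $\Q_p^{ur}$, then $1+pa$ is not a $p$th power in $T$. So, as $M$ varies, the fields $\hat KT$ generate an infinite extension of $T$.

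\end{document}
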